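\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How far must a clairvoyant particle jump\\ to escape the exclusion process?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nodes move on $\ZZ$ as a stationary symmetric exclusion process of density $\rho$. A target that knows their future tries to avoid them, using jumps of length at most $R$ at integer times. Baldasso and Teixeira showed that the least range $R_c(\rho)$ that allows it to escape is finite. We prove that
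\[
(1-\rho)R_c(\rho)-\log\log\frac1{1-\rho}
\]
converges as $\rho\uparrow1$, and we express the limit through the critical point of a continuum percolation model. We also prove that $R_c(\rho)=2$ for small $\rho>0$, so that every range $R\ge2$ has a non-trivial critical density. The main tools are the sharpness of the transition in the continuum model and a decoupling for the exclusion process that is uniform at low density.
\end{abstract}

\section{Introduction}

In a detection problem, a target tries to keep away from a random cloud of moving nodes. Targets that move independently of the nodes are studied in \cite{psss}. When the target can foresee the motion of the nodes, the question becomes one of oriented percolation in a strongly dependent medium. In dimensions $d\ge2$, phase transitions in the density were proved by Stauffer \cite{st} for Brownian nodes and by Sidoravicius and Stauffer \cite{ss} for random walks. See \cite{mp} for strategies that do not use the future.

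We consider the one-dimensional model of Baldasso and Teixeira \cite{bt}. The nodes form a stationary exclusion process on $\ZZ$ with density $\rho\in(0,1)$, in which each edge exchanges the contents of its endpoints at rate $1/2$. A site $(x,n)\in\ZZ^2$ is \emph{open} if no node visits $x$ during $[n,n+1)$. The target \emph{escapes with range $R$} if there are open sites $(g(n),n)$, $n\ge0$, with $g(0)=0$ and $|g(n+1)-g(n)|\le R$. Let $R_c(\rho)$ be the least integer $R$ for which this has positive probability.

The main theorem of \cite{bt} states that $R_c(\rho)<\infty$, and the remark that follows it shows that $R_c(\rho)\ge2$. Pimentel and Viveros \cite{pv} proved the analogous finiteness result for Hammersley's process. We know of no other bound on $R_c$, and of no proof that it is unbounded. Our main result determines it at high density, up to an error that is negligible compared with the mean distance between empty sites.

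\begin{teo}\label{t:main}
As $\rho\uparrow1$,
\[
R_c(\rho)=\frac1{1-\rho}\Big(\log\log\frac1{1-\rho}+\kappa+o(1)\Big),
\qquad \kappa=u_c+\log\frac{2}{-\log(1-e^{-1})},
\]
where $u_c\in\RR$ is the critical level defined in \eqref{e:uc}.
\end{teo}

At low density, the lower bound of \cite{bt} is attained.

\begin{teo}\label{t:low}
$R_c(\rho)=2$ for all sufficiently small $\rho>0$.
\end{teo}

\begin{remark}
Let $\rho_c(R)=\sup\{\rho:R_c(\rho)\le R\}$. Since $R_c$ is non-decreasing, the two theorems give $0<\rho_c(R)<1$ for every $R\ge2$, and
\[
1-\rho_c(R)=\frac{\log\log R+\kappa+o(1)}{R}\qquad\text{as }R\to\infty.
\]
The number $u_c$ is a percolation threshold, and we have no closed formula for it.
\end{remark}

\subsection{Overview of the rod model}

Call the empty sites \emph{holes}. They form an exclusion process of density $\eps=1-\rho$. Set
\begin{equation}\label{e:m}
q=1-e^{-1},\qquad m=m(\eps)=\lceil 2\log\eps/\log q\rceil,\qquad\text{so that}\quad q\eps^2\le q^m\le\eps^2 .
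\end{equation}

Here is the picture behind Theorem \ref{t:main}. Gaps longer than $R$ split the holes into clusters, and such gaps last for a time of order $\eps^{-2}$. In each step an isolated hole is unusable with probability $q$, so a cluster of $n$ holes shelters the target for about $q^{-n}$ steps. The target therefore needs a cluster of about $m$ holes at all times. It behaves like a rod of length $m/\eps$ that slides freely but cannot touch a long gap. If $\eps R=\log m+u$, there are about $e^{-u}$ long gaps per rod length.

This leads to the following model. Start independent two-sided standard Brownian motions from $0$ and from the points of a unit-rate Poisson process on $(-\infty,0)$. Let $X(t)$ be their maximum at time $t$, let $X'$ be an independent copy of $X$, and put $Z=-X-X'$. Define a measure on $C(\RR)$ by
\[
\mu=\int_\RR \mathrm{Law}(y+Z)\,e^{-y}\,dy .
\]
Let $(x_i,G_i)$ be a Poisson process with intensity $dx\otimes\mu$. We call its points \emph{walls}. At level $u$, wall $i$ is \emph{present} at time $t$ if $G_i(t)\ge u$, and we write
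\[
\cW_u=\{(x_i,t):G_i(t)\ge u\}.
\]
Let $\Gamma(u,b)$ be the set of continuous functions $f$, defined on closed intervals, such that the \emph{rod} $[f(t)-b/2,f(t)+b/2]\times\{t\}$ never meets $\cW_u$. Finally,
\begin{equation}\label{e:uc}
u_c=\inf\big\{u:\PP[\text{some }f\in\Gamma(u,1)\text{ is defined on }[0,\infty)]>0\big\}.
\end{equation}

To obtain the constant $\kappa$ we need finite-size criteria on both sides of $u_c$. Above $u_c$ we adapt Durrett's construction of crossings from an edge speed \cite{du}. Below $u_c$ we use an approximate invariance of the model under shears.

\subsection{Overview of the decoupling}

As in \cite{bt}, we pass from finite to infinite volume by renormalisation with sprinkling, a method used by Sznitman \cite{sz} for random interlacements. The decoupling of \cite{bt} becomes effective only at distances far beyond the diffusive scale of the holes, so we need a stronger one. Write $\PP_\alpha$ for the law of the stationary exclusion process with density $\alpha$.

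\begin{teo}\label{t:dec}
Let $A_1,A_2$ be events that depend only on the process in two space-time boxes, and let $s\ge1$.
\begin{itemize}
\item[(i)] Suppose that the boxes have width at most $n$, height at most $s$ and vertical distance at least $t$. Let $\alpha'=(1+\delta)\alpha\le1$ with $\delta\in(0,1]$. If both events are increasing, then
\[
\PP_\alpha[A_1\cap A_2]\le\PP_{\alpha'}[A_1]\,\PP_{\alpha'}[A_2]+C\alpha(n+\sqrt s)\exp\{-c(\delta^4\alpha^2t)^{1/3}\}.
\]
If both are decreasing, the same holds with $\PP_\alpha$ and $\PP_{\alpha'}$ interchanged.
\item[(ii)] If the boxes lie in a common time interval of length $s$ and have horizontal distance at least $d\ge4$, then
\[
\big|\PP_\alpha[A_1\cap A_2]-\PP_\alpha[A_1]\,\PP_\alpha[A_2]\big|\le C\alpha\sqrt s\,\exp\{-c\min(d,d^2/s)\}.
\]
\end{itemize}
The constants $c,C>0$ are absolute.
\end{teo}

\noindent\textbf{Notation.} Points of the plane are written as (space, time), and distances are taken in the supremum norm. The letter $\beta$ denotes a standard Brownian motion.

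\medskip
\noindent\textbf{About constants.} The positive constants $c$ and $C$ may vary between occurrences. They may depend on parameters that have been fixed, but never on $\eps$, $m$ or the scale.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{s:ren} contains the renormalisation scheme. Section \ref{s:rod} studies the rod model, and Section \ref{s:bm} obtains it from the long gaps between Brownian particles. Theorem \ref{t:dec} is proved in Section \ref{s:dec}. Section \ref{s:comp} compares the target with a rod, and Section \ref{s:det} proves Theorems \ref{t:main} and \ref{t:low}. The Appendix lists the standard estimates that we use.

\section{Oriented dependent percolation}\label{s:ren}

\subsection{Families of paths}

A \emph{path family} is a set of continuous real functions on closed time intervals that is closed under restriction and under locally finite concatenation. We identify a path with its graph $\{(f(t),t)\}$, traversed forwards in time. A path is \emph{infinite} if its domain is unbounded above.

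One example is $\Gamma(u,b)$. Another is the family of \emph{$R$-paths}: the $R$-Lipschitz functions $g$ such that $(g(n),n)$ is an open site for each integer $n$ in the domain. By translation invariance, $R\ge R_c(\rho)$ if and only if an infinite $R$-path exists with positive probability.

\begin{remark}\label{r:hop}
Let $v,v'$ be paths on a time interval $T$ with values in $[x,y]$. Suppose that during $T$ some path goes from $x$ to $y$ and some path goes from $y$ to $x$. Then a path in $[x,y]$ joins the initial point of $v$ to the final point of $v'$. This is clear if $v$ and $v'$ meet. Otherwise, say $v<v'$, and the crossing from $x$ to $y$ meets $v$ and later $v'$.
\end{remark}

\subsection{The box notation}

Given $w,h>0$, we use the \emph{block coordinates} $(x/w,t/h)$. We declare a point $z=(i,j)\in\ZZ^2$ good or bad by one of two rules.
\begin{itemize}
\item[(S)] $z$ is good if, for each sign, there is a path $f$ on $[j-1,j+5]$ with $|f(t)-i\mp(t-j)|\le1/5$ for all $t$.
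\item[(E)] $z$ is good if no path goes from distance at most $1$ from $z$ to distance $4$ from $z$.
\end{itemize}
The stricter rule (S$'$) has $[j-2,j+6]$ and $1/10$ in place of $[j-1,j+5]$ and $1/5$. The stricter rule (E$'$) has $2$ and $3$ in place of $1$ and $4$.

Let $\ell_0$ be a large absolute integer, and set
\[
\ell_k=2^k\ell_0,\qquad L_0=1,\qquad L_{k+1}=\ell_kL_k .
\]
A \emph{$k$-box} is a set $L_kz+\{0,\dots,L_k-1\}^2$ with $z\in\ZZ^2$. Two $k$-boxes are \emph{separated} if they lie in the same $(k+1)$-box and have distance at least $20L_k$. A $0$-box is bad if its point is bad. A $(k+1)$-box is bad if it contains two separated bad $k$-boxes.

In all our applications, the state of a point depends only on the environment within distance $9$. Hence the states of two separated $k$-boxes depend on two squares of side at most $20L_k$, at distance at least $L_k$ from each other.

Consider the statement
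\begin{equation}\label{e:pk}
\PP[B\text{ is bad}]\le\ell_k^{-5}\quad\text{for every $k$-box }B.
\end{equation}
Suppose that it holds, and that a law $\PP'$, possibly equal to $\PP$, satisfies
\begin{equation}\label{e:step}
\PP'[B,B'\text{ are bad}]\le\PP[B\text{ is bad}]\,\PP[B'\text{ is bad}]+\ell_k^{-10}
\end{equation}
for all separated $k$-boxes $B,B'$. A union bound then gives
\begin{equation}\label{e:next}
\PP'[\text{a given $(k+1)$-box is bad}]\le2\ell_k^{-6}\le\tfrac12\ell_{k+1}^{-5}.
\end{equation}

\subsection{Existence and absence of infinite paths}

\begin{lemma}\label{l:ren}
Assume \eqref{e:pk} for all $k$. Under rule \textup{(E)} or \textup{(E$'$)}, almost surely there is no infinite path. Under rule \textup{(S)} or \textup{(S$'$)}, with positive probability there is a path defined on $[0,\infty)$.
\end{lemma}

\begin{proof}
It suffices to treat (E) and (S).

\emph{Rule \textup{(E)}.} A \emph{chain} is a sequence of bad points with consecutive distances $1$. We claim that a chain of diameter at least $L_k$ meets a bad $k$-box. This is clear for $k=0$. A chain of diameter at least $L_{k+1}$ contains one that starts at some $z$ and stops on first reaching distance $L_{k+1}$ from $z$. The latter meets at most nine $(k+1)$-boxes, and it crosses the ten annuli
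\[
\{y:30aL_k\le|y-z|\le(30a+1)L_k\},\qquad 0\le a\le9.
\]
By induction it meets ten bad $k$-boxes at mutual distances at least $20L_k$. Two of them lie in the same $(k+1)$-box, which proves the claim.

A given point thus starts an unbounded chain with probability at most $9\ell_k^{-5}$ for every $k$. But the points within distance $1$ of an infinite path would contain such a chain.

\emph{Rule \textup{(S)}.} With probability at least $1-C\sum_k\ell_k^{-3}>0$, for every $k$ there is no bad $k$-box within distance $10L_{k+1}$ of the origin. Assume this and fix $n$. For $k=n,\dots,0$ we construct $\varphi_k:[0,L_n]\to\RR$ with $\varphi_k(0)=0$, with Lipschitz constant at most $C\sum_{j\ge k}\ell_j^{-1}\le1/2$, and with graph at distance at least $2L_k$ from all bad $k$-boxes. We start from $\varphi_n=0$.

Given $\varphi_{k+1}$, consider the bad $k$-boxes within distance $L_{k+1}$ of its graph. They lie in good $(k+1)$-boxes, so at most $C$ of them meet any time interval of length $L_{k+1}$. Each of them imposes one constraint on $\psi=\varphi_k-\varphi_{k+1}$: to avoid an interval of length $8L_k$ during a time interval of length $5L_k$.

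In each layer $[jL_{k+1},(j+1)L_{k+1}]$ choose a time interval $U_j$ of length $cL_{k+1}$ that carries no constraint. Between $U_j$ and $U_{j+1}$, and after the last $U_j$, there are at most $C$ constraints, so some constant value of $\psi$ in $[0,CL_k]$ satisfies them all. Before $U_0$ there are none, and we take $\psi=0$. Interpolating linearly on each $U_j$ adds at most $C/\ell_k$ to the Lipschitz constant. The remaining bad $k$-boxes stay far from the graph because $\ell_0$ is large.

Letting $n\to\infty$ along a subsequence, we obtain a $\frac12$-Lipschitz function $\varphi$ on $[0,\infty)$, with $\varphi(0)=0$, whose graph has distance at least $2$ from all bad points. From the origin, take steps $(1,1)$ until strictly to the right of this graph, then steps $(-1,1)$ until strictly to its left, and so on. Each leg has between one and four steps. Each turning point is within $3/2$ of the graph, so it is good, and (S) provides a path along the leg that starts there. The paths of two consecutive legs cross within time $1/4$ of their common turning point. Concatenating them concludes the proof.
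\end{proof}

\section{The rod model}\label{s:rod}

The law of $\cW_u$ is invariant under horizontal translations and reflections. Moreover,
\begin{equation}\label{e:scal}
\text{dividing space by $b$ turns $\Gamma(u,b)$ into a copy of $\Gamma(u-\log b,1)$.}
\end{equation}
Throughout, $b\in[1/2,2]$.

\subsection{Basic properties}

The construction of $\mu$ is of Brown--Resnick type \cite{br,ksh}, and it is stationary as in those works.

\begin{lemma}\label{l:mu}
The measure $\mu$ is invariant under time shifts. For $h>0$ and $t\ge1$,
\begin{gather}
\mu\big[\inf\nolimits_{[0,h]}G\ge u\big]=c(h)e^{-u},\qquad \mu\big[\sup\nolimits_{[0,1]}G\ge u\big]\le Ce^{-u},\label{e:one}\\
\mu\big[\sup\nolimits_{[0,1]}G\ge u,\ \sup\nolimits_{[t,t+1]}G\ge u\big]\le Ce^{-u}e^{-c\sqrt t},\label{e:two}
\end{gather}
with positive constants that do not depend on $u$.
\end{lemma}

\begin{proof}
Let $\nu=\int\mathrm{Law}(a+X)e^a\,da$. Its restriction to $\{\omega(0)\le a_0\}$ is $e^{a_0}$ times the law of the maximum of Brownian motions started from a Poisson process on $(-\infty,a_0]$. So, with $D=\min_{1\le k\le n}(a_k-\beta(t_k))$,
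\[
\nu[\omega(0)\le a_0,\ \omega(t_k)\le a_k\text{ for }1\le k\le n]=e^{a_0-\EE(a_0-D)_+}=e^{\EE\min(a_0,D)} .
\]
As $a_0\to\infty$ this tends to $e^{\EE D}$, which does not change when all the $t_k$ are shifted. Hence $\nu$ is shift invariant. Integrating $\mathbf 1_{\{\omega(t)\le0\}}F(\omega(t+\cdot)-\omega(t))$ against $\nu$ gives, for $F\ge0$,
\[
\EE\big[e^{-X(t)}F(X(t+\cdot)-X(t))\big]=\EE F(X).
\]
By independence of $X$ and $X'$, we get $\EE[e^{Z(t)}F(Z(t+\cdot)-Z(t))]=\EE F(Z)$. The substitution $y'=y+Z(t)$ now shows that $\mu$ is shift invariant.

Integration in $y$ shows that the three quantities in \eqref{e:one} and \eqref{e:two} equal $e^{-u}\EE e^V$, where $V$ is, respectively,
\[
\inf\nolimits_{[0,h]}Z,\qquad \sup\nolimits_{[0,1]}Z,\qquad \min\big(\sup\nolimits_{[0,1]}Z,\ \sup\nolimits_{[t,t+1]}Z\big).
\]
Since $X$ dominates a Brownian motion, $\EE\exp(2\sup_{[0,1]}Z)<\infty$. This gives \eqref{e:one}. Among the Poisson particles that define $X$, the number that stay above $\sqrt t$ during $[t,t+1]$ is Poisson with mean at least $c\sqrt t$. Thus $\PP[\sup_{[t,t+1]}Z>-\sqrt t\,]\le2e^{-c\sqrt t}$, and \eqref{e:two} follows from the Cauchy--Schwarz inequality.
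\end{proof}

We say that $(u,b)$ satisfies \emph{criterion S} if there are $w_n,h_n\to\infty$, with $w_n=O(h_n)$, along which the probability that the origin is bad for $\Gamma(u,b)$ under (S$'$) tends to zero. \emph{Criterion E} is defined in the same way from (E$'$). By \eqref{e:scal}, both depend only on $u-\log b$.

\begin{lemma}\label{l:crit}
Under criterion S, with positive probability $\Gamma(u,b)$ contains a path on $[0,\infty)$. Under criterion E, almost surely it contains no infinite path. Moreover, $u_c$ is finite.
\end{lemma}

\begin{proof}
The restrictions of $\cW_u$ to two rectangles become independent once we remove the walls that meet both. By \eqref{e:two}, the covariance of the states of two separated $k$-boxes is therefore at most
\begin{equation}\label{e:cov}
Ce^{-u}(L_kw)(L_kh)^2e^{-c\sqrt{L_kh}} .
\end{equation}
This is at most $\ell_k^{-10}$ for all $k$ if $1\le w\le h^2$ and $h\ge C_0(1+u_-)^3$, for a suitable absolute constant $C_0$. The first two assertions follow from \eqref{e:next} and Lemma \ref{l:ren}.

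Now take $w=h=C_0(1+u_-)^3$ and use \eqref{e:one}. As $u\to+\infty$, with probability tending to one no wall is present within nine blocks of the origin, which is then good under (S$'$). As $u\to-\infty$, with probability at least $1-Ch^2\exp(-ce^{-u})\to1$, each rectangle $[\frac i2,\frac{i+1}2]\times[j,j+1]$ in that region is spanned vertically by a wall. A unit rod then fits nowhere, and the origin is good under (E$'$). The same argument therefore shows that $u_c$ is finite.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{p:sharp}
Criterion S holds if $u-\log b>u_c$. Criterion E holds if $u-\log b<u_c$.
\end{prop}

\begin{proof}
We prove the following dichotomy for every $u$:
\begin{equation}\label{e:dich}
\text{either $(u,1)$ satisfies S, or $(u,b)$ satisfies E for all $b\in(1,2]$.}
\end{equation}
By Lemma \ref{l:crit} and \eqref{e:scal}, the second alternative is impossible for $u>u_c$ and the first is impossible for $u<u_c$. The proposition then follows from \eqref{e:scal}.

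Fix $u$. Let $M(h)$ be the least integer $k\ge1$ such that no path of $\Gamma(u,1)$ goes from $\frac12$ to $k-\frac12$ during $[0,h]$, and let $a(h)=\EE M(h)$. The event $\{M(h)>k\}$ depends only on the walls with $x_i\in[0,k]$. Walls in disjoint intervals are independent, so
\[
\PP[M(h)>k+k']\le\PP[M(h)>k]\,\PP[M(h)>k'].
\]
By \eqref{e:one}, $\PP[M(h)>1]<1$, and hence $a(h)<\infty$. Since $\PP[M(h)>2a(h)]\le1/2$, we also obtain
\begin{equation}\label{e:var}
\EE M(h)^2\le Ca(h)^2 .
\end{equation}

On $\{M(h)=k\}$, a path that leaves $\frac12$ at a non-negative time can reach $k+\frac12$ only after time $h$. The walls to the right of $k$ are independent of this event. Therefore
\begin{equation}\label{e:sub}
M(h+h')\le M(h)+M',
\end{equation}
where $M'$ is independent of $M(h)$ and has the law of $M(h')$. In particular $a(h)\le Ch$ for $h\ge1$. We distinguish two cases.

\medskip
\emph{Case 1: for every integer $K\ge2$ there is $h_K\ge1$ with $a(Kh_K)\ge(K-1)a(h_K)$.}
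Put $H=Kh_K$ and $W=Ka(h_K)\le CH$, and let $K\to\infty$. Fix $s>0$. By \eqref{e:sub}, $M(sH)$ is dominated by a sum of $\lceil sK\rceil$ independent copies of $M(h_K)$. So \eqref{e:var} gives
\begin{equation}\label{e:speed}
\EE\big(M(sH)/W-s\big)_+\to0 .
\end{equation}
Since $\EE M(H)/W\ge1-1/K$, it follows that $M(H)/W\to1$ in probability.

Use the coordinates $(x/W,t/H)$ and let $\theta=1/200$. With probability tending to one, some path $f$ in the unit square goes from $0$ to $1-\theta$. By \eqref{e:speed} and a union bound over a grid of mesh $\theta/5$, with probability tending to one every path in the unit square satisfies $f(t)-f(s)\le t-s+\theta$ for all $s\le t$. Together, these facts force $f$ to be defined on $[2\theta,1-2\theta]$ and to satisfy $|f(t)-t|\le2\theta$. By reflection symmetry, criterion S holds with $w=W/10$ and $h=H/10$.

\medskip
\emph{Case 2: for some $K\ge2$ we have $a(Kh)<(K-1)a(h)$ for all $h\ge1$.}
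Then $a(h)\le Ch^{1-4\gamma}$ for some $\gamma\in(0,1/4)$ and all $h\ge1$. Let $w=h^{1-3\gamma}$ and $h\to\infty$. By Markov's inequality,
\begin{equation}\label{e:hor}
\PP[\text{a path of $\Gamma(u,1)$ goes from $0$ to $w$ during }[0,6h]]\to0 .
\end{equation}

Fix $b\in(1,2]$. A path of $\Gamma(u,b)$ that violates (E$'$) at the origin first reaches the boundary of $[-3w,3w]\times[-3h,3h]$ on a vertical side or at the top. By \eqref{e:hor} and symmetry, the first possibility has vanishing probability. After a time shift, it remains to exclude a path $f\in\Gamma(u,b)$ on $[0,h]$ with $|f|\le3w$.

Let $\sigma=7w/h$. For each wall that is present at some time in $[0,h]$, let $t_i$ be the first such time, and move the wall to $\tilde x_i=x_i+\sigma t_i$. The displacement depends only on $G_i$, so the new walls have the same law as the old ones. By \eqref{e:two}, with probability tending to one, no wall with $|x_i|\le11w$ is present at two times of $[0,h]$ that are more than $h^\gamma$ apart. Assume this, put $\tilde f(t)=f(t)+\sigma t$, and let wall $i$ be present at a time $t\in[0,h]$. If $|x_i|\le11w$, then for large $h$
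\[
|\tilde f(t)-\tilde x_i|\ge|f(t)-x_i|-\sigma h^\gamma>b/2-7h^{-2\gamma}>1/2.
\]
Otherwise, $|\tilde f(t)-\tilde x_i|\ge8w-7w>1/2$. So $\tilde f$ is a path for the unit rod among the new walls. It satisfies $\tilde f(0)\le3w$ and $\tilde f(h)\ge4w$, and by \eqref{e:hor} such a path exists with vanishing probability. This proves criterion E, and with it \eqref{e:dich}.
\end{proof}

\section{Long gaps between Brownian particles}\label{s:bm}

Start independent two-sided Brownian motions from a unit-rate Poisson process on $\RR$. Their trajectories form a Poisson process whose intensity $\Lambda$ is invariant under space-time translations. In this section $u$ is fixed, $m\to\infty$ and $s=\log m+u$. Define
\[
\cW^m_u=\{(x,t):\text{no particle is in }(mx-s/2,\,mx+s/2)\text{ at time }t\},
\]
and let $\Gamma^m(u,b)$ be defined like $\Gamma(u,b)$, with $\cW_u^m$ in place of $\cW_u$.

For $k\in\ZZ$ let $I_k=(k-s/2+1,\,k+s/2-1)$. For a time interval $T$, let $E_k(T)$ be the event that no particle stays in $I_k$ throughout $T$. This event occurs whenever $\cW_u^m$ contains a point $(x,t)$ with $mx\in[k,k+1]$ and $t\in T$. The trajectories that stay in $I_k$ have $\Lambda$-measure at least $|I_k|$ minus the expected range of $\beta$ over $T$. Hence
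\begin{equation}\label{e:E1}
\PP[E_k(T)]\le C(|T|)\,e^{-s}.
\end{equation}
Similarly, the trajectories that are in $I_k$ at time $j$ or in $I_{k'}$ at time $j'$ have measure $|I_k|+\EE\min(|I_k|,|k'-k-\beta(j'-j)|)$. Requiring them to stay there for one unit of time loses at most $C$. Hence
\begin{equation}\label{e:E2}
\PP\big[E_k([j,j+1])\cap E_{k'}([j',j'+1])\big]\le Ce^{-s}e^{-c\min(s,\,|k-k'|+|j-j'|^{1/2})}.
\end{equation}

\subsection{Convergence}

\begin{lemma}\label{l:conv}
Fix $b$, a small $\delta>0$ and a bounded set $Q\subset\RR^2$. There are couplings under which, with probability tending to one, the inclusions
\[
\Gamma(u-\delta,b+\delta)\subset\Gamma^m(u,b)\subset\Gamma(u+\delta,b-\delta)
\]
hold for paths contained in $Q$.
\end{lemma}

\begin{proof}
Fix $K\ge1$. It suffices to arrange that, in $[-K,K]^2$, each point of $\cW_u^m$ is within horizontal distance $\delta/2$ of $\cW_{u-\delta}$, and each point of $\cW_{u+\delta}$ is within horizontal distance $\delta/2$ of $\cW_u^m$. With probability tending to one, no particle that visits $[-3Km,3Km]$ during $[-K,K]$ moves by more than $s^{2/3}$ in that period. We assume this.

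Fix $A>0$. Call a gap $(a,a')$ between consecutive particles at time $0$ \emph{large} if $|a|\le2Km$ and $a'-a\ge s-2A-2$. For such a gap, let $a(t)$ be the maximal position at time $t$ of the particles started in $(-\infty,a]$. Let $a'(t)$ be the minimal position of those started in $[a',\infty)$, and put $G(t)=a'(t)-a(t)-\log m$.

The spacings at time $0$ are independent exponentials. So the pairs $(a/m,G(0))$ converge to a Poisson process with intensity $dx\,e^{-y}dy$ on $\{|x|\le2K,\ y\ge u-2A-2\}$. Given the large gaps, the $\lfloor\sqrt m\rfloor$ spacings on either side of each of them are independent exponentials, up to an error $o(1)$ in total variation. More distant particles do not affect $G$ on $[-K,K]$, with probability tending to one. Hence the pairs $(a/m,G|_{[-K,K]})$ converge in law to the walls with $|x_i|\le2K$ and $G_i(0)\ge u-2A-2$. By Skorokhod's representation we may assume that the convergence is almost sure.

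If $G(t)\ge u$, the midpoint of $(a(t),a'(t))$ gives a point of $\cW_u^m$ within $o(1)$ of $(a/m,t)$. Conversely, let $(x,t)\in\cW_u^m$ and suppose that $mx$ lies in a large gap at time $0$. Since particles move by at most $s^{2/3}$, this gap has $G(t)\ge u$.

It remains to check that the large gaps account for everything, up to an error that vanishes as $A\to\infty$. In the limit model this follows from \eqref{e:one}, since only finitely many walls are present in $[-K,K]^2$. For the Brownian system, let $F_k$ be the event that some particle starts in $I_k$, at distance at least $A$ from its ends, and is outside $I_k$ at some time in $[-K,K]$. Then $\PP[F_k]\to0$ as $A\to\infty$, uniformly in $m$. The events $F_k$ and $E_k([-K,K])$ are independent, because they concern disjoint sets of trajectories. By \eqref{e:E1}, the probability that both occur for some $|k|\le Km+1$ is at most $C\PP[F_0]$. On $E_k([-K,K])\setminus F_k$, the interval $[k,k+1]$ lies in a large gap. Letting $m\to\infty$ and then $A\to\infty$ concludes the proof.
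\end{proof}

\subsection{Decoupling without sprinkling}

A relative change of order $1/\log m$ in the density already shifts the level $u$ by a constant. We therefore cannot afford to sprinkle at the first scales, and we use the following estimate instead.

\begin{lemma}\label{l:mix}
For large $m$ the following holds. Let $W,H\ge4$, and let $Q_1,Q_2$ be rectangles of width at most $20W$ and height at most $20H$, contained in a square of side $s^{21}$. Suppose that their vertical distance is at least $H$ or their horizontal distance is at least $1$. Then any two events determined by $\cW_u^m\cap Q_1$ and $\cW_u^m\cap Q_2$ have covariance at most
\[
Ce^{-u}WH^2e^{-c\sqrt H}+1/\log m .
\]
\end{lemma}

\begin{proof}
By translation, assume that the square starts at time $0$. Before rescaling by $m$, cut space into intervals of length $s^{100}$, and assign each particle to the interval in which it starts. The \emph{core} of an interval is the set of its points at distance at least $s^{30}$ from its ends.

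By \eqref{e:E1}, the probability that $\cW_u^m$ meets the square outside the cores is $O(s^{42-70})$. The probability that, within the square, a particle comes within distance $s$ of the core of another interval is $O(e^{-s^2})$. Outside these events, $\cW_u^m\cap Q_a=\bigcup_iU_i^a$ for $a=1,2$, where $U_i^a$ is the part in the $i$-th core, computed using only the particles of the $i$-th interval. The pairs $(U_i^1,U_i^2)$ are independent for different $i$.

The total variation distance between the law of $(U_i^1,U_i^2)$ and the product of its marginals is at most
\[
2\PP[U_i^1\ne\emptyset,\,U_i^2\ne\emptyset]+2\PP[U_i^1\ne\emptyset]\,\PP[U_i^2\ne\emptyset].
\]
Indeed, the difference of the two laws has zero marginals, so its total mass is at most four times its mass on pairs of non-empty sets. In the horizontal case no interval meets both rectangles, and these terms vanish. In the vertical case, \eqref{e:E1} shows that the second terms sum to at most $s^Ce^{-s}$. By \eqref{e:E2}, the first terms sum to at most $Ce^{-u}WH^2e^{-c\sqrt H}+s^Ce^{-cs}$.
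\end{proof}

\section{Decoupling for the exclusion process}\label{s:dec}

We use the graphical construction \cite{li}. Each edge carries a Poisson clock of rate $1/2$, and the contents of its endpoints are exchanged when it rings. The content of each site then follows a \emph{stirring path}, which is a rate-one simple random walk.

The idea of repeatedly matching nearby particles of two processes comes from \cite{bt}, and related couplings appear in \cite{ckr}. Here the matching is used only to estimate the decay of a density.

\begin{proof}[Proof of Theorem \ref{t:dec}]
(i) We may assume that $A_1$ depends on times up to $0$, that $A_2$ depends on $[t,t+s]$, and that $\delta^4\alpha^2t\ge8$. Let $\eta$ be the process on the left-hand side. Let $\xi$ have the other density, with its own independent initial configuration and clocks.

After time $0$, let $\eta$ use the clocks of $\xi$, except on edges whose endpoints carry discrepancies $\eta-\xi$ of opposite signs. On those edges $\eta$ uses additional independent clocks. Then $\eta$ is an exclusion process, and $\xi$ is independent of $A_1$. No discrepancy is ever created. Discrepancies follow the stirring paths of $\xi$, and two adjacent ones of opposite signs vanish when either clock between them rings.

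Call a discrepancy \emph{wrong} if the sparser process has the particle. Let $D(t)\le\alpha$ be the density of wrong discrepancies at time $t$. The other discrepancies have density $D(t)+\alpha'-\alpha$.

Let $\ell\ge2/(\delta^2\alpha)$ be an integer. At a given time $\tau$, form as many disjoint pairs of opposite discrepancies as possible inside an interval of $\ell$ sites. The number of unmatched wrong discrepancies is $(N-N')_+$, where $N$ and $N'$ are binomial with parameters $(\ell,\alpha)$ and $(\ell,\alpha')$. Comparing each with $\ell(\alpha+\alpha')/2$, we see that its mean is at most $C\alpha\ell e^{-c\delta^2\alpha\ell}$.

The distance between two stirring paths is a simple random walk reflected at $1$. So, with probability at least $c$, the paths of a matched pair exchange places within time $\ell^2$. By then at least one of its two discrepancies has vanished. By translation invariance, the expected number of discrepancies of the interval that vanish during this time is $2\ell(D(\tau)-D(\tau+\ell^2))$. Therefore
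\[
D(\tau+\ell^2)\le(1-c)D(\tau)+C\alpha e^{-c\delta^2\alpha\ell}.
\]
Iterating with $\ell=\lceil(t/(\delta^2\alpha))^{1/3}\rceil$ gives
\[
D(t)\le C\alpha\exp\{-c(\delta^4\alpha^2t)^{1/3}\}.
\]
(For $\delta^4\alpha^2t<8$ this bound follows from $D\le\alpha$.) The expected number of wrong discrepancies that visit the second box is at most $CD(t)(n+\sqrt s)$. If there are none and $A_2$ holds for $\eta$, then it holds for $\xi$. Since $\xi$ is independent of $A_1$ and $A_1$ is monotone, (i) follows.

(ii) From the beginning of the time interval, run a second process with the same configuration and clocks, but with an edge midway between the boxes removed. It is stationary and its two halves are independent. Following stirring paths backwards, we see that the two processes agree in both boxes unless a particle of one of them visits both an endpoint of that edge and a box.

A stirring path of the second process is a simple random walk folded at the removed edge. So the expected number of such particles is at most $C\alpha\,\EE[V;V\ge d/2-1]$, where $V$ is the number of sites visited by a walk up to time $s$. The claim follows from \eqref{e:rw}.
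\end{proof}

\section{The target as a rod}\label{s:comp}

In this section the holes have density $\eps\to0$, $m$ is given by \eqref{e:m}, and $R=R(\eps)$ is an integer with
\begin{equation}\label{e:r}
r:=\eps R=\log m+u+o(1).
\end{equation}
We call $(\eps x/m,\eps^2t)$ the \emph{rod coordinates}.

\begin{prop}\label{p:comp}
Fix $\delta\in(0,1/4)$. For small $\eps$, the holes can be coupled with the Brownian particles so that, with probability at least $1-1/m$, the following holds in rod coordinates for all paths in $[-m,m]\times[2,m-2]$.
\begin{itemize}
\item[(i)] For each $f\in\Gamma^m(u-\delta,1+\delta)$ on $[t_0,t_1]$, there is an $R$-path on $[t_0+1,t_1-1]$ that stays within distance $1$ of the graph of $f$.
\item[(ii)] For each $R$-path of diameter at least $2$, there is a path in $\Gamma^m(u+\delta,1-\delta)$ whose initial and final points are within distance $1$ of those of the $R$-path.
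\end{itemize}
\end{prop}

For the rest of the section we measure space in units of $\eps^{-1}$ sites and time in units of $\eps^{-2}$. A \emph{step} is an interval between consecutive integers of the original time. We only consider intervals and times in the window $\Omega=[-2m^2,2m^2]\times[0,m]$. An event is \emph{likely} if it has probability $1-O(m^{-2})$. Note that $\eps^{-1}=e^{\Theta(m)}$ and $m=e^{r+O(1)}$.

\subsection{Coupling with Brownian motions}

Comparisons of stirring paths with independent walks are classical \cite{dp}. We need only a crude one.

\begin{lemma}\label{l:coup}
There is a coupling under which the following is likely. Each hole or Brownian particle that visits $\Omega$ has a partner of the other kind within distance $\eps^{1/4}$ throughout $[0,m]$. None of them moves by more than $m^{-1/4}$ within time $4/m$.
\end{lemma}

\begin{proof}
It is likely that nothing started outside $[-m^3,m^3]$ visits $\Omega$. Inside this interval, couple the Bernoulli and Poisson initial conditions site by site, with error probability $O(m^3\eps)$. Let $X_i$ be the stirring paths of the holes started there.

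Let $Y_i$ copy the jumps of $X_i$ while no other hole is adjacent to $X_i$, and use its own independent clocks otherwise. The $Y_i$ jump in each direction at constant rate $1/2$ and never simultaneously, so they are independent random walks. At any given time, $X_i$ has an adjacent hole with probability at most $2\eps$. In the original units, the martingale $X_i-Y_i$ thus has variance at most $Cm/\eps$ at time $m\eps^{-2}$. By Doob's inequality, all these differences stay below $\eps^{-2/3}$ sites, except with probability $O(m^4\eps^{1/3})$.

Now couple each $Y_i$ with a Brownian motion by \eqref{e:kmt}. The last assertion follows from Gaussian tails and a union bound.
\end{proof}

\subsection{Small clusters do not shelter the target}

\begin{lemma}\label{l:kill}
The following is likely. For every interval $J$ of length $(1-\delta/2)m$ with integer left endpoint, every time interval $[j/m,(j+1)/m]$ contains a step in which no site of $J$ is open.
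\end{lemma}

\begin{proof}
Fix $J$ and $j$. Call a step \emph{favourable} if, at its beginning, $J$ contains at most $(1-\delta/4)m$ holes, each more than $\eps^{-1/2}$ sites away from all other holes. By stationarity, a step is unfavourable with probability at most $e^{-cm}$. By Markov's inequality, at least $\eps^{-2}/(3m)$ steps are favourable, except with probability $Ce^{-cm}$.

Condition on the past at the beginning of a favourable step. Each site of $J$ that holds a hole sees an adjacent clock ring with probability $q$, independently of the others. The first such ring brings a node to that site, unless another hole has travelled $\eps^{-1/2}-1$ sites to reach its neighbour. The latter has probability $o(\eps^2)$. So no site of $J$ is open with conditional probability at least
\[
q^{(1-\delta/4)m}-o(\eps^2)\ge c\,\eps^{2-\delta/2}.
\]
The probability that this fails in each of the first $\eps^{-2}/(3m)$ favourable steps is at most $\exp(-c\eps^{-\delta/2}/m)$. There are $O(m^4)$ choices of $J$ and $j$.
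\end{proof}

\begin{proof}[Proof of Proposition \ref{p:comp}(ii)]
Assume the events of the last two lemmas. Let $g_n$ be the position of the $R$-path at the beginning of step $n$. Consider the points of $[-\frac32m^2,\frac32m^2]$ that are within $r/2+\delta/8$ of a hole at that time, and let $C_n$ be the component of this set that contains $g_n$. Holes move by $o(1)$ in time $4/m$, so $g_{n'}\in C_n$ for all steps $n'$ within time $4/m$ of $n$.

We claim that $|C_n|\ge(1-\delta)m$. If the path lasts for at most $4/m$, this follows from the assumption on its diameter. Otherwise it is defined on some $[j/m,(j+1)/m]$ within time $2/m$ of step $n$. Then $C_n$ is not contained in any interval $J$ of Lemma \ref{l:kill}, and the claim follows.

By \eqref{e:r}, during steps $n-1$ and $n$ each point of $C_n$ is at distance less than $(\log m+u+\delta)/2$ from a Brownian particle. At the beginning of step $n$, place a rod of length $(1-\delta)m$ in $C_n$ so that it covers $g_n$. Since $C_n\cup C_{n+1}$ is an interval, we can slide the rod linearly from each position to the next.
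\end{proof}

\subsection{Large clusters do}

We start with an estimate for independent percolation in a strip of fixed width.

\begin{lemma}\label{l:strip}
Let the sites of $\{1,\dots,K\}\times\{1,\dots,T\}$ be dead independently with probability $\pi\le2^{-K-1}$, and live otherwise. Except with probability $2^{K+1}T\pi^K$, there is a live path from the first row to the last with steps in $\{-1,0,1\}\times\{1\}$.
\end{lemma}

\begin{proof}
Let $d_t$ be the number of dead sites in row $t$. Let $n_t$ be the number of its sites that are not reached by a live path, with $n_0=0$. While $n_t<K$ we have $n_{t+1}\le(n_t-1)_++d_{t+1}$. Suppose that $n_t$ reaches $K$, and let $l\ge1$ be the time elapsed since it was last zero. The last $l$ rows then contain at least $K+l-1$ dead sites. This has probability at most $T\sum_{l\ge1}2^{Kl}\pi^{K+l-1}$.
\end{proof}

Fix $\theta\in(0,1/4)$ with $(1-2\theta)^2(1+\delta/2)\ge1+\delta/4$, and then a large integer $K=K(\theta)$. Partition the lattice into \emph{cells} of $\lfloor R/2\rfloor$ consecutive sites, and the cells into \emph{groups} of $K$ consecutive cells. A group is \emph{crossed} during a time interval if some $R$-path on that interval stays in the group. Cut time into \emph{periods} $P_i$ of $m^6$ steps. A spatial interval is \emph{passable} at a given time if each of its points is within $r/2$ of a hole.

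\begin{lemma}\label{l:live}
The following events are likely.
\begin{itemize}
\item[(a)] For each $i$, every interval of length $(1+\delta/2)m$ with integer left endpoint contains a group that is crossed during $P_{i-1}\cup P_i$.
\item[(b)] Each period contains an interval of $m^4$ steps during which at least one of any $K$ consecutive groups is crossed.
\item[(c)] Whenever an interval $[x,y]$ with integer endpoints and length in $[2r,K^2r]$ is passable throughout $m^2$ consecutive steps, during these steps there are $R$-paths from $x+r$ to $y-r$ and from $y-r$ to $x+r$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $[j/m,(j+2)/m]$ a \emph{slot}. Any three consecutive periods lie in a slot. Let $n_*=\lceil(1-\theta)r/2\rceil$. A cell is \emph{rich} for a slot if, at the beginning of the slot, it contains at least $n_*+4$ holes at distance at least $1$ from its ends. A group is rich if all its cells are, and poor otherwise.

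For a given slot, the groups are poor independently, with probability at most $Ke^{-c\theta^2r}$. For large $K$ we have $m^42^{K^2}(Ke^{-c\theta^2r})^K=O(m^{-2})$. So it is likely that
\begin{equation}\label{e:poor}
\text{for each slot, fewer than $K$ of any $K^2$ consecutive groups are poor.}
\end{equation}

It is also likely that no step begins with three disjoint pairs of adjacent holes in $\Omega$, since this fails with probability at most $m\eps^{-2}(Cm^2\eps)^3$. Discarding at most four holes then leaves no two adjacent. Together with Lemma \ref{l:coup}, this allows us to select, at the beginning of each step of a slot, $n_*$ holes in each rich cell so that no two selected holes are adjacent.

Call a rich cell \emph{live} in a step if one of its selected holes sees no adjacent clock ring. The site of that hole is then open. In a step where the selection is impossible, decide instead by independent coins with the same probabilities. Given the configuration at the beginning of the slot, the rich cells are then dead with probability $q^{n_*}$, independently over cells and steps.

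Any two sites in the same or adjacent cells are less than $R$ sites apart. So, on the likely events above, a live path of cells gives an $R$-path. By Lemma \ref{l:strip}, a rich group has no live path during a given interval of at most $2m^6$ steps with probability at most
\begin{equation}\label{e:group}
2^{K+3}m^6q^{n_*K}\le q^{(1-2\theta)Kr/2}\le m^{-3},
\end{equation}
provided that $K$ is large.

Under \eqref{e:poor}, an interval as in (a) contains at least $(1-2\theta)(1+\delta/2)\,2m/(Kr)$ rich groups. They all fail with probability at most
\[
q^{(1-2\theta)^2(1+\delta/2)m}\le\eps^{2+\delta/2}.
\]
A union bound over $O(m^3\eps^{-2})$ intervals and periods proves (a).

There are fewer than $m^2$ groups in $\Omega$. By \eqref{e:group}, during a given interval of $m^4$ steps all rich groups have live paths with probability at least $1/2$. A period contains $cm^2$ disjoint such intervals, and they all fail with probability at most $e^{-cm^2}$. With \eqref{e:poor} and a union bound, this proves (b).

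For (c), suppose that $[x,y]$ is passable at the beginning of a step. Then there is a sequence of at most $2K^2+4$ holes, with consecutive distances at most $r$, that starts within $r/2$ of $x$ and ends within $r/2$ of $y$. With probability at least $c(K)$, no clock adjacent to them rings in the next $2K^2+4$ steps, and then both crossings exist. We can make $c(K)m^2$ successive attempts. So (c) fails for given intervals with probability at most $e^{-cm^2}$, and there are $e^{O(m)}$ choices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:comp}(i)]
Assume the events of Lemmas \ref{l:coup} and \ref{l:live}. In the present units the rod has length $(1+\delta)m$. For each $i$, consider its position at the beginning of $P_i$. By (a), it covers a group, at distance at least $\delta m/5$ from its ends, that contains an $R$-path $v_i$ on $P_{i-1}\cup P_i$.

Let $J_i$ be the interval swept by the rod during $P_i$. Each point of $J_i$ is within $(\log m+u-\delta)/2$ of a Brownian particle at some time of $P_i$. By \eqref{e:r} and Lemma \ref{l:coup}, $J_i$ is passable throughout $P_i$. It contains the groups of $v_i$ and $v_{i+1}$, with a margin of $\delta m/5$.

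During the $m^4$ steps given by (b), there is a sequence of at most $m^2$ paths that starts with $v_i$ and ends with $v_{i+1}$, each staying in one group, such that consecutive ones are at most $K$ groups apart. By (c) and Remark \ref{r:hop}, we can pass from each of them to the next in $m^2$ steps. Thus we can pass from $v_i$ to $v_{i+1}$ during $P_i$ without leaving $J_i$. Concatenating over $i$ gives the required path.
\end{proof}

\section{Detection}\label{s:det}

\subsection{High density}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $\bar\eps=1-\rho$, fix $u\ne u_c$, and let $R=\lceil(\log m(\bar\eps)+u)/\bar\eps\,\rceil$. We show that, for small $\bar\eps$, an infinite $R$-path exists with positive probability if $u>u_c$, and with probability zero if $u<u_c$. This gives $\bar\eps R_c-\log m(\bar\eps)\to u_c$, which is the theorem.

If $u>u_c$, we use the upper signs below and the rules (S) and (S$'$). If $u<u_c$, we use the lower signs and the rules (E) and (E$'$). To leave room for sprinkling, put
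\[
\eps=\bar\eps\,\big(1\mp(\log m(\bar\eps))^{-2}\big),\qquad m=m(\eps).
\]
Then \eqref{e:r} holds. All coordinates below are the rod coordinates of this $\eps$. Let $k_1$ be the first index with $L_{k_1}\ge(\log m)^{20}$. Since $L_k\ge2^{k(k-1)/2}$, we have $\ell_{k_1}=(\log m)^{o(1)}$ and $L_{k_1}=(\log m)^{20+o(1)}$.

\medskip
\emph{Scales up to $k_1$.} By Proposition \ref{p:sharp}, for small $\delta$ the pair $(u\mp2\delta,1\pm2\delta)$ satisfies the relevant criterion. So we can fix $w,h\ge100$ such that the origin is bad for this pair with probability at most $\frac14\ell_0^{-5}$. We can also ensure that, with $W=L_kw$, $H=L_kh$ and level $u\mp\delta$, the first error term in Lemma \ref{l:mix} is at most $\frac12\ell_k^{-10}$ for all $k$.

Apply the strict rule to $\Gamma^m(u\mp\delta,1\pm\delta)$, with $m$ large. By Lemma \ref{l:conv}, a point is bad with probability at most $\frac12\ell_0^{-5}$. By Lemma \ref{l:mix}, \eqref{e:step} holds with $\PP'=\PP$ for $k<k_1$. By \eqref{e:next}, every $k$-box with $k\le k_1$ is then bad with probability at most $\frac12\ell_k^{-5}$.

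Now apply the plain rule to $R$-paths. A lattice translation brings any given $k_1$-box well inside the window of Proposition \ref{p:comp}. On the event of that proposition, each point of the box that is good for the rod is good for $R$-paths, because $w,h\ge100$. Since $1/m\le\frac12\ell_{k_1}^{-5}$, we obtain \eqref{e:pk} for $R$-paths at hole density $\eps$, for all $k\le k_1$.

\medskip
\emph{Scales beyond $k_1$.} Let $\eps_{k_1}=\eps$ and $\eps_{k+1}=\eps_k(1+L_k^{-1/8})^{\pm1}$. All these densities lie between $\eps$ and $\bar\eps$, since $\sum_{k\ge k_1}L_k^{-1/8}\le2(\log m)^{-5/2}$. As a function of the holes, being bad is decreasing under (S) and increasing under (E).

Take two separated $k$-boxes with $k\ge k_1$. If the squares on which they depend are at least $L_k$ blocks apart vertically, use Theorem \ref{t:dec}(i). Otherwise use part (ii) and monotonicity. In both cases we obtain \eqref{e:step} with $\PP=\PP_{\eps_k}$ and $\PP'=\PP_{\eps_{k+1}}$, because the error is at most
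\[
CmL_k\exp(-cL_k^{1/6})\le\ell_k^{-10}.
\]
Here we used $m\le\exp(L_k^{1/20})$. By induction, \eqref{e:pk} holds at density $\eps_k$ for every $k\ge k_1$. By monotonicity it holds at density $\bar\eps$ for all $k\ge0$, and Lemma \ref{l:ren} concludes the proof.
\end{proof}

\subsection{Low density}

We first show that a target running at speed two has a fair chance of jumping over a node.

\begin{lemma}\label{l:jump}
Let $Y$ be a rate-one simple random walk started at $y\ne0$. Then $\PP[Y(t)\ne2\lfloor t\rfloor\text{ for all }t\ge0]\ge c$, uniformly in $y$.
\end{lemma}

\begin{proof}
For $y<0$, use the event that $Y(t)-y\le2\lfloor t\rfloor$ for all $t$. Its probability is positive and does not depend on $y$. For each fixed $y>0$ the probability in the statement is positive, since the walk can wait at an odd site until the target has passed.

For large $y$, consider the walk $S_i=Y(i)-2i$. It drifts to $-\infty$ and has bounded Green's function. The probability that $Y$ makes at least $S_i-2$ jumps in some step $i$ with $S_i>d_0$ is at most $C\sum_{d>d_0}1/(d-2)!$, which is at most $1/2$ for a suitable $d_0$. Otherwise $S$ enters $\{1,\dots,d_0\}$ before any collision, and we conclude by the strong Markov property.
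\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
As observed in \cite{bt}, a target with $R\le1$ cannot cross the stirring path of a node. It is trapped between two such paths, which eventually become adjacent. So $R_c\ge2$.

Let $R=2$ and $\alpha=2\rho$. Use rule (S) with blocks of width $h/\alpha$ and height $h/\alpha^2$. Consider the node densities $\alpha_0=\alpha$ and $\alpha_{k+1}=\alpha_k/(1+(hL_k)^{-1/8})$. Fix $h\ge100$ so large that $\alpha_k\ge\rho$ and $ChL_k\exp(-c(hL_k)^{1/6})\le\ell_k^{-10}$ for all $k$. Theorem \ref{t:dec}, applied to the nodes, gives \eqref{e:step} at every scale, uniformly in small $\alpha$. By Lemma \ref{l:ren}, it remains to show that at node density $\alpha$ a point is good with probability tending to one as $\alpha\to0$.

Measure space in units of $\alpha^{-1}$ and time in units of $\alpha^{-2}$. Let $K=10h$ and work in $[-K,K]\times[0,2K]$. The expected number of nodes that visit this region is bounded, and their rescaled trajectories are tight by Donsker's theorem. So the following has probability close to one if $\tau\in(0,1)$ is small and then $\alpha$ is small:
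\begin{equation}\label{e:wait}
\begin{gathered}
\text{during each time interval of length $3\tau$, each unit interval}\\
\text{contains a site that no node visits.}
\end{gathered}
\end{equation}

We claim that, for fixed $\tau$, a given time interval of length $\tau$ contains a $2$-path from $-K$ to $K$ with probability tending to one. Return to the original units and let $N=\lceil K/\alpha\rceil$. An \emph{attempt} at time $n$ is the path $g(n+i)=-N+2i$, $0\le i\le N$. Call it favourable if, at time $n$, the interval $[-3N,3N]$ contains at most $J$ nodes, these are at least $\alpha^{-3/4}$ apart, and none is at $-N$. An attempt is unfavourable with probability at most $CK/J+o(1)$.

During a favourable attempt, with probability $1-o(1)$, no other node reaches $[-N,N]$ and no two of these nodes become adjacent. Until two of them become adjacent they move independently. By Lemma \ref{l:jump}, the attempt succeeds with conditional probability at least $c^J-o(1)$. The number of disjoint attempts available tends to infinity. By Markov's inequality, at least half of them are favourable with probability at least $1-CK/J-o(1)$. Letting $\alpha\to0$ and then $J\to\infty$ proves the claim. By symmetry it also holds from $K$ to $-K$.

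Finally, take either of the two diagonals in rule (S). By \eqref{e:wait}, for each $i$ there is a site within distance $1$ of its position at time $i\tau$ that no node visits during $[(i-1)\tau,(i+2)\tau]$. By the claim and Remark \ref{r:hop}, we can pass from the $i$-th site to the next during $[i\tau,(i+1)\tau]$, staying between them. The resulting path stays within distance $3\le h/5$ of the diagonal, as required.
\end{proof}

\appendix
\section{Standard estimates}

We use Chernoff's bound: if $N$ is binomial or Poisson with mean $\lambda$, then for $x\ge0$
\[
\PP[|N-\lambda|\ge x]\le2\exp\{-c\min(x,x^2/\lambda)\}.
\]
For a rate-one simple random walk $Y$ started at $0$, the exponential martingale gives
\begin{equation}\label{e:rw}
\PP\big[\sup\nolimits_{t\le s}|Y(t)|\ge d\big]\le2\exp\{-c\min(d,d^2/s)\}.
\end{equation}

The theorem of Koml\'os, Major and Tusn\'ady \cite{kmt} concerns the partial sums $S_k$ of i.i.d.\ variables with mean zero, variance one and a moment generating function that is finite near zero. It provides a coupling with $\PP[\max_{k\le n}|S_k-\beta(k)|>C\log n+x]\le Ce^{-cx}$. Applying it to the unit-time increments of $Y$, and bounding the oscillations within unit intervals, we obtain for $T\ge1$
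\begin{equation}\label{e:kmt}
\PP\big[\sup\nolimits_{t\le T}|Y(t)-\beta(t)|>T^{1/3}\big]\le C/T .
\end{equation}

\end{document}
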